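\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Self-shrinking solutions without Hessian conditions]{Entire self-shrinking solutions to Lagrangian mean curvature flow without Hessian conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study entire spacelike Lagrangian self-shrinking graphs in $(\R^n\times\R^n,g_\tau)$ on all elliptic branches of their equation. For $0<\tau<\frac\pi4$, every potential of index $k$ is a quadratic form plus a function of at most $\min\{k,n-k\}$ variables, and this number is attained. For $\tau=\frac\pi4$ we prove a Bernstein theorem under a one-sided growth condition with the optimal constant. The main tool for $\tau<\frac\pi4$ is a splitting theorem that does not require completeness.
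\end{abstract}

\maketitle

\section{Introduction}

Following Warren \cite{Wa}, equip $\R^n\times\R^n$ with the quadratic form
\[
g_\tau=\sin\tau\,(|dx|^2+|dy|^2)+2\cos\tau\,\ip{dx}{dy}.
\]
A spacelike gradient graph $M=\{X=(x,Du(x))\}$ shrinks homothetically under mean curvature flow exactly when, for a suitable choice of the additive constant in $u$,
\begin{equation}\label{gen}
F_\tau(\lambda(D^2u))=\phi,\qquad \phi:=\tfrac12\ip{x}{Du}-u;
\end{equation}
see \cite[Section 2]{HOW}. Here $\lambda=(\lambda_1,\dots,\lambda_n)$ are the eigenvalues, and $\phi$ is called the phase. For $\tau=0$, writing $v(\xi)$ for the unknown, \eqref{gen} is
\begin{equation}\label{MA}
\det D^2v=\exp\big(\ip{\xi}{Dv}-2v\big),\qquad D^2v>0.
\end{equation}
With $a=\cot\tau$, $b=\sqrt{a^2-1}$ and $\kappa=\sqrt{a^2+1}/(2b)$, the other cases that concern us are
\begin{align}
\kappa\sum_{i=1}^n\ln\frac{\lambda_i+a-b}{\lambda_i+a+b}&=\phi, &&0<\tau<\frac\pi4,\label{log}\\
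-\sqrt2\sum_{i=1}^n\frac1{1+\lambda_i}&=\phi, &&\tau=\frac\pi4,\label{inv}\\
\kappa\sum_{i=1}^n\ln\frac{b+a+\lambda_i}{b-a-\lambda_i}&=\phi, &&-\frac\pi4<\tau<0.\label{neg}
\end{align}
The graph is spacelike if and only if every term on the left is defined. Solutions are assumed to be $C^2$, and are then smooth by elliptic regularity.

Let us recall what is known about entire solutions. For $\tau=\frac\pi2$ they are quadratic, by Chau--Chen--Yuan \cite{CCY}. For $\tau=0$ the same was proved by Ding--Xin \cite{DX}, after partial results in \cite{HW,CCY}; see also \cite{W2}. Huang--Ou--Wang \cite{HOW} reduced the range $\frac\pi4<\tau<\frac\pi2$ to $\tau=\frac\pi2$. They also found non-quadratic entire solutions of \eqref{neg}, built from the ordinary differential equation
\begin{equation}\label{ode}
\frac{w''}{1-w''}=\exp\big(\tfrac12tw'-w\big).
\end{equation}
Since $0<w''<1$, all solutions of \eqref{ode} exist on $\R$. The quadratic ones are those with $w'(0)=0$.

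In the remaining range $0<\tau\le\frac\pi4$ the equation has $n+1$ elliptic branches. They are labelled by the number $k$ of eigenvalues of $D^2u$ below $-a$. This number does not depend on the point, and we call it the \emph{index} of $u$. Theorems 1.1 and 1.2 of \cite{HOW} state that entire solutions of \eqref{inv} and \eqref{log} are quadratic if $k=0$ or $k=n$. Pan--Wang \cite{PW} recently extended this to all elliptic operators $F$ that are bounded above and for which $\operatorname{tr}DF$ is bounded by a continuous function of $F$. When $0<k<n$, the operator $F_\tau$ is unbounded in both directions, and these results do not apply. The rigidity theorems for general spacelike self-shrinkers in \cite{CQ,LX,QS} assume completeness or a growth condition.

In this paper we treat all the branches. We also allow solutions on a domain, that is, a connected open set. Such a solution is called \emph{closed} if its gradient graph is a closed subset of $\R^{2n}$, or equivalently if $|Du|\to\infty$ at every finite boundary point. Entire solutions are closed. Our first theorem makes no assumption on the Hessian.

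\begin{theorem}\label{T1}
Let $u$ be an entire, or merely closed, solution of \eqref{log}, and let $k$ be its index. Then there is a symmetric matrix $A$ such that, after a rotation of $\R^n$,
\begin{equation}\label{form}
u(x)=\tfrac12\ip{x}{Ax}+U(x_1,\dots,x_m)
\end{equation}
on a domain of the form $D_0\times\R^{n-m}$, with
\[
m\le\min\{k,n-k\}.
\]
Conversely, whenever $0\le m\le\min\{k,n-k\}$, there is an entire solution of index $k$ with bounded Hessian for which $m$ is the least integer possible in \eqref{form}.
\end{theorem}

\begin{definition}
The \emph{rank} of a closed solution of \eqref{gen} is the least $m$ for which it has the form \eqref{form}. Rank zero means that it is a quadratic polynomial on $\R^n$.
\end{definition}

The cases $k=0,n$ of Theorem \ref{T1} give \cite[Theorem 1.2]{HOW}, and the Bernstein property fails on every other branch. The next theorem lists all entire solutions when $\min\{k,n-k\}=1$, which completes the classification for $n\le3$. It also shows that on the remaining branches the solutions depend on an arbitrary function.

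\begin{theorem}\label{T2}
\textup{(i)} The entire solutions of \eqref{log} of rank one are exactly the functions
\begin{equation}\label{rankone}
u(x)=\tfrac12\ip{x}{A_0x}+\kappa\,w(\ip{q}{x})-F_\tau(\lambda(A_{1/2})).
\end{equation}
Here $w$ solves \eqref{ode} with $w'(0)\ne0$, $q\in\R^n$, and $A_s=A_0+s\kappa\,q\otimes q$ are symmetric matrices such that $-(a-b)$ is an eigenvalue of $A_0$, $-(a+b)$ is an eigenvalue of $A_1$, and $A_s$ has no eigenvalue in $[-(a+b),-(a-b)]$ for $0<s<1$.

\textup{(ii)} Let $\min\{k,n-k\}\ge2$. To each non-affine convex function $\gamma:\R\to\R$ with Lipschitz constant less than $1$ one can assign an entire solution $u_\gamma$ of \eqref{log}, of index $k$ and rank two, with the following property. If a linear symplectic isometry of $g_\tau$ maps the gradient graph of $u_\gamma$ to that of $u_{\tilde\gamma}$, then the epigraphs of $\gamma$ and $\tilde\gamma$ are affinely equivalent.
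\end{theorem}

At $\tau=\frac\pi4$ the form $g_\tau$ degenerates, and the rank bound is false (Remark \ref{fail}). Here we determine how far the sign condition on $I+D^2u$ in \cite[Theorem 1.1]{HOW} can be relaxed. We write $|X|^2=|x|^2+|Du|^2$.

\begin{theorem}\label{T3}
Let $u$ be an entire, or merely closed, solution of \eqref{inv}, and let $0\le K<2^{-3/4}$. Suppose that, for one fixed choice of sign,
\begin{equation}\label{growth}
\pm(I+D^2u)^{-1}\ge-K|X|\sqrt{\ln|X|}\;I\qquad\text{whenever $|X|$ is large.}
\end{equation}
Then $u$ is a quadratic polynomial. For every $K>2^{-3/4}$ and $0<k<n$, there is a non-quadratic entire solution of index $k$ that satisfies \eqref{growth} with both signs.
\end{theorem}

Behind Theorem \ref{T1} is a splitting theorem that holds in the whole pseudo-Euclidean range $|\tau|<\frac\pi4$. Put $c_\tau=\sqrt{|\sin\tau|/2}$ and introduce the null coordinates
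\begin{equation}\label{null}
(\xi,\eta)=\begin{cases}
c_\tau\big(y+(a+b)x,\ y+(a-b)x\big),&0<\tau<\frac\pi4,\\
(x,y),&\tau=0,\\
c_\tau\big((b-a)x-y,\ (b+a)x+y\big),&-\frac\pi4<\tau<0.
\end{cases}
\end{equation}

\begin{theorem}\label{T4}
Let $|\tau|<\frac\pi4$, and let $u$ be a closed solution of \eqref{gen} of rank $m$, with gradient graph $M$.

\textup{(i)} The sets $\xi(M)$ and $\eta(M)$ are open, convex and contain the origin. In each of them the largest affine subspaces have dimension exactly $n-m$.

\textup{(ii)} If $\phi\le o(|X|)$, or if $\phi\ge-o(|X|)$, as $|X|\to\infty$, then $u$ is a quadratic polynomial. The condition $|\phi|=O(|X|)$ is not sufficient, even for entire solutions of \eqref{neg}, or of \eqref{log} with any index $0<k<n$.
\end{theorem}

The theorem of Ding--Xin and \cite[Theorem 1.6]{HOW} correspond to the case of (i) in which one of the two sets is all of $\R^n$. By (i), a single line in either set already splits off a flat factor. We do not classify the solutions of rank $m\ge2$ explicitly, and we leave open the borderline value $K=2^{-3/4}$ in Theorem \ref{T3}.

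\begin{remark}
Equation \eqref{MA} says that $Dv$ transports $e^{-v}d\xi$ to $e^{-v^*}d\eta$, where $v^*$ is the Legendre transform. In this form it appears in the work of Kolesnikov--Werner \cite{KW} and Colesanti--Kolesnikov--Livshyts--Rotem \cite{CKLR} on even maximizers of the functional Blaschke--Santal\'o inequality. We obtain the splitting by showing that a line forces equality in the Brascamp--Lieb inequality \cite{BL}. The functional used for Theorem \ref{T2}(ii) is the one in Fathi's dual form of the Santal\'o inequality \cite{Fa}, and its minimization is modelled on Santambrogio's approach to moment measures \cite{S}.
\end{remark}

Section 2 reduces the range $|\tau|<\frac\pi4$ to equation \eqref{MA} and proves the splitting. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are then proved in Sections 3, 4, 5 and 6.

\section{Lagrangian self-shrinkers in null coordinates}

The letters $c$ and $C$ denote positive constants that may change from line to line. For a closed solution $u$ of \eqref{gen} with gradient graph $M$, consider the linear space
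\[
N=\{Z\in\R^{2n}: M+\R Z=M\}.
\]
If $(Y,e)\in N$, then $D^2u\,Y\equiv e$ and $D^2u$ is constant in the direction $Y$. By the equation, so is $\phi$, and hence $0=2\partial_Y\phi=\ip{x}{e}-\partial_Yu$. Thus, if $A$ is any value of $D^2u$, the function $u-\frac12\ip{x}{Ax}$ is constant in the direction $Y$. Conversely, \eqref{form} implies $\dim N\ge n-m$. Therefore
\begin{equation}\label{rank}
\operatorname{rank}u=n-\dim N.
\end{equation}
In particular, the rank does not depend on the linear coordinates in which $M$ is written as a graph.

In the rest of this section $|\tau|<\frac\pi4$, and $\kappa=\frac12$ if $\tau=0$.

\begin{proposition}\label{P1}
Let $u$ be a closed solution of \eqref{gen}. Then $\Omega=\xi(M)$ and $\Omega^*=\eta(M)$ are open and convex, and $M=\{\eta=Dv(\xi)\}$ for a closed solution $v$ of \eqref{MA} on $\Omega$ with
\[
\Phi:=\ip{\xi}{Dv}-2v=\phi/\kappa .
\]
The Legendre transform $v^*$ is a closed solution of \eqref{MA} on $\Omega^*$. The map $\xi+\eta:M\to\R^n$ is a diffeomorphism with Lipschitz inverse.

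Conversely, if $x$ maps the gradient graph of a solution of \eqref{MA} diffeomorphically onto $\R^n$, then this graph is the gradient graph of an entire solution of \eqref{gen}.
\end{proposition}

\begin{proof}
For $\tau\neq0$ we have $4bc_\tau^2=1/\kappa$. So in all cases \eqref{null} gives
\begin{equation}\label{liou}
\ip{\xi}{d\eta}-\ip{\eta}{d\xi}=\frac1{2\kappa}\big(\ip{x}{dy}-\ip{y}{dx}\big),
\end{equation}
and on $M$ this form equals $d\phi/\kappa$. Equation \eqref{gen} says that on $M$ we have $d\eta=S\,d\xi$, where $S$ is symmetric, positive definite, and $\ln\det S=\phi/\kappa$.

We use the classical Lewy--Minty parameter $p=\xi+\eta$. We have $d\xi=(I+S)^{-1}dp$ and $d\eta=S(I+S)^{-1}dp$. So $(\xi,\eta)$ is a proper map on $M$ which is Lipschitz for the flat metric $|dp|^2$. This metric is therefore complete, and $p:M\to\R^n$ is a covering, hence a diffeomorphism. As functions of $p$, both $\xi$ and $\eta$ have symmetric positive definite Jacobians. They are thus gradients of strictly convex functions on $\R^n$, and so are diffeomorphisms onto open convex sets \cite[Theorem 26.5]{R}.

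Put $2v=\ip{\xi}{\eta}-\phi/\kappa$ and $2v^*=\ip{\xi}{\eta}+\phi/\kappa$. By \eqref{liou}, $dv=\ip{\eta}{d\xi}$ and $dv^*=\ip{\xi}{d\eta}$. Hence $D^2v=S$ and $D^2v^*=S^{-1}$, and both functions solve \eqref{MA}. For the converse, put $u=\frac12\ip{x}{y}-\kappa\Phi$. Then $du=\ip{y}{dx}$ by \eqref{liou}, and $\phi=\kappa\Phi=\kappa\ln\det D^2v$, which is \eqref{gen}.
\end{proof}

From now on $v$ is a closed solution of \eqref{MA}. The roles of $v$ and $v^*$ are symmetric. The convex function $\bar v(\xi)=\sup_{\eta\in\Omega^*}(\ip{\xi}{\eta}-v^*(\eta))$ extends $v$. Since $|Dv|$ blows up on $\partial\Omega$,
\begin{equation}\label{dom}
\Omega=\operatorname{int}\{\bar v<\infty\}.
\end{equation}

\begin{proposition}\label{P2}
Both $\Omega$ and $\Omega^*$ contain the origin. Consequently
\begin{equation}\label{coer}
v\ge c|\xi|-C,\qquad v^*\ge c|\eta|-C.
\end{equation}
\end{proposition}

\begin{proof}
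Suppose $0\notin\Omega^*$. Choose a unit vector $e$ with $\delta:=-\sup_{\Omega^*}\ip{e}{\eta}\ge0$, and with $\delta>0$ if $0\notin\overline{\Omega^*}$. Then $\bar v(\xi+se)\le\bar v(\xi)-\delta s$ for $s\ge0$, so $\Omega+se\subset\Omega$ by \eqref{dom}. Fix a ball $B_{2r}(\xi_0)\Subset\Omega$, and consider the half-infinite tube
\[
T=\{\xi+se:\ \xi\in B_r(\xi_0),\ s\ge0\}.
\]
We shall show that
\begin{equation}\label{tube}
\Phi\ge c|Dv|-C\quad\text{on }T.
\end{equation}
This is impossible, because it implies
\[
|T|=\int_Te^{-\Phi}\det D^2v\,d\xi\le e^C\int_{\R^n}e^{-c|\eta|}\,d\eta<\infty.
\]

First let $\delta>0$. By the definition of $\bar v$, we have $v(\xi+se)=-\delta s+o(s)$ uniformly for $\xi\in B_{2r}(\xi_0)$. By convexity, $|Dv(\xi+se)|=o(s)$ uniformly for $\xi\in B_r(\xi_0)$. Since $s\,\partial_ev(\xi+se)\ge v(\xi+se)-v(\xi)$, we get $\Phi(\xi+se)\ge\delta s-o(s)$, and \eqref{tube} follows. This proves that $0\in\overline{\Omega^*}$ for every closed solution. By symmetry, $0\in\overline\Omega$.

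Now let $\delta=0$. The function $v$ is bounded above on the tube of radius $2r$, so convexity gives $r|Dv|\le C-v$ on $T$. Choose $\xi_1\in\Omega$ with $|\xi_1|\le r/2$. Then on $T$
\[
\Phi=\big(\ip{\xi}{Dv}-v\big)-v\ge\ip{\xi_1}{Dv}-v(\xi_1)+r|Dv|-C\ge\frac r2|Dv|-C,
\]
which is again \eqref{tube}. Hence $0\in\Omega^*$, and likewise $0\in\Omega$. Finally, \eqref{coer} follows from $v(\xi)+v^*(\eta)\ge\ip{\xi}{\eta}$ by letting one variable range over a small ball about $0$.
\end{proof}

\begin{proposition}\label{P3}
The projections $\xi$ and $\eta$ map $N$ isomorphically onto the spaces of directions of lines contained in $\Omega$ and in $\Omega^*$, respectively. If $v$ has rank $m$, there is $P\in GL(n,\R)$ such that
\begin{equation}\label{split}
v(P\zeta)-\ln|\det P|=v_0(\zeta')+\tfrac12|\zeta''|^2,\qquad \zeta=(\zeta',\zeta'')\in\Omega_0\times\R^{n-m}.
\end{equation}
Here $v_0$ is a closed solution of \eqref{MA} on $\Omega_0\subset\R^m$, and neither $\Omega_0$ nor $\Omega_0^*$ contains a line.
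\end{proposition}

\begin{proof}
Both projections are injective on $N$ and take values in the stated spaces. By symmetry it suffices to prove surjectivity for $\eta$. Suppose that $\Omega^*$ contains a line with direction $e$. Being open and convex, it is then a union of such lines.

By \eqref{coer}, the measure $d\mu=e^{-v}d\xi$ on $\Omega$ has finite moments of all orders. By \eqref{MA}, $Dv$ pushes it forward to $e^{-v^*}d\eta$ on $\Omega^*$. The restriction $\psi(t)=v^*(\eta+te)$ is convex and tends to $+\infty$ at both ends of $\R$. Hence $\psi'e^{-\psi}$ is integrable and has integral zero. It also tends to zero along some sequences $t\to\pm\infty$, so $\int\psi'^2e^{-\psi}=\int\psi''e^{-\psi}$. Set
\[
f(\xi)=\ip{e}{\xi},\qquad Y=(D^2v)^{-1}e.
\]
At corresponding points, $\partial_ev^*=f$ and $\partial_e^2v^*=\ip{Y}{e}$. Integrating over all the lines, we obtain
\begin{equation}\label{BLeq}
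\int_\Omega f\,d\mu=0,\qquad\int_\Omega\ip{Y}{e}\,d\mu=\int_\Omega f^2d\mu=:V<\infty.
\end{equation}

Thus $f$ gives equality in the Brascamp--Lieb inequality. Since $\Omega$ may be unbounded and nonsmooth, we analyse this equality directly, by the standard $L^2$ method. Exhaust $\Omega$ by smooth convex domains $\Omega_j\Subset\Omega$. Let $f_j$ be $f$ minus its $\mu$-average on $\Omega_j$, and solve
\[
\Delta h_j-\ip{Dv}{Dh_j}=-f_j\ \text{ in }\Omega_j,\qquad\partial_\nu h_j=0\ \text{ on }\partial\Omega_j.
\]
Then $V_j:=\int_{\Omega_j}f_j^2\,d\mu=\int_{\Omega_j}\ip{e}{Dh_j}\,d\mu$, and $V_j\to V$ by \eqref{BLeq}. The integrated Bochner formula reads
\[
V_j=\int_{\Omega_j}\big(|D^2h_j|^2+\ip{D^2v\,Dh_j}{Dh_j}\big)d\mu+\int_{\partial\Omega_j}\mathrm{II}(Dh_j,Dh_j)\,e^{-v},
\]
where the second fundamental form $\mathrm{II}$ is nonnegative. Expanding the square and using \eqref{BLeq}, we find
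\[
\int_{\Omega_j}\Big(|D^2h_j|^2+\ip{D^2v\,(Dh_j-Y)}{Dh_j-Y}\Big)d\mu\le V_j-2V_j+V\longrightarrow0.
\]
So $Dh_j\to Y$ and $D^2h_j\to0$ in $L^2_{\rm loc}(\Omega)$, and $Y$ is constant. The constant vector $(Y,e)$ is everywhere tangent to the closed submanifold $M$. It therefore belongs to $N$.

For \eqref{split}, let $A>0$ be a value of $D^2v$. We have seen that $v-\frac12\ip{\xi}{A\xi}$ is constant in the directions of $\xi(N)$. Choose $P$ with $P^TAP=I$ whose last $n-m$ columns span $\xi(N)$. The left side of \eqref{split} is again a closed solution of \eqref{MA}, and it has the stated form. The factor $v_0$ has rank $m$, so the first assertion shows that $\Omega_0$ and $\Omega_0^*$ contain no line.
\end{proof}

\begin{proposition}\label{P4}
If $v$ is not quadratic, then as $|\xi|+|\eta|\to\infty$ on $M$,
\[
\liminf\frac{\Phi}{|\xi|+|\eta|}<0<\limsup\frac{\Phi}{|\xi|+|\eta|}.
\]
\end{proposition}

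\begin{proof}
By Proposition \ref{P3} there is a point $\xi_0\in\partial\Omega$, and by Proposition \ref{P2}, $t\xi_0\in\Omega$ for $0\le t<1$. With $c$ as in \eqref{coer}, fix $t_0\in(0,1)$ such that $(1-t_0)|\xi_0|\le c/2$. For $t_0<t<1$, convexity gives $v(t\xi_0)\le v(t_0\xi_0)+\frac c2|Dv(t\xi_0)|$. Hence at $t\xi_0$
\[
\Phi=v^*(Dv)-v\ge\tfrac c2|Dv|-C.
\]
Since $|Dv(t\xi_0)|\to\infty$ as $t\to1$, the second inequality follows. The first is the same statement for $v^*$, for which $\Phi$ changes sign.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We first show that the Hessian of the factor $v_0$ in \eqref{split} takes both very large and very small values. If a convex set $G\subset\R^m$ is open and contains no line, the recession cone of $\overline G$ is pointed. So there is $\theta\in\R^m$ with
\begin{equation}\label{pointed}
\ip{\theta}{\xi}\le C-|\xi|\qquad\text{for all }\xi\in G.
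\end{equation}

\begin{lemma}\label{L1}
Let $v_0$ be a closed solution of \eqref{MA} of rank $m$ in dimension $m\ge1$. For every $L>0$ there is a point where $D^2v_0\ge LI$, and a point where $D^2v_0\le L^{-1}I$.
\end{lemma}

\begin{proof}
Apply \eqref{pointed} to $\Omega_0$. If $R\ge1$ and $|\eta-R\theta|<R$, then $\ip{\xi}{\eta}-v_0(\xi)\le CR$ on $\Omega_0$, because $v_0$ is bounded below. By \eqref{dom} for $v_0^*$, the ball $B_R(R\theta)$ lies in $\Omega_0^*$, and $-v_0(0)\le v_0^*\le CR$ there. Thus, for a large constant $C_1$ independent of $R$, the function $v_0^*-C_1|\eta-R\theta|^2/R$ has a local maximum in $B_{R/2}(R\theta)$. There $D^2v_0^*\le(2C_1/R)I$, so $D^2v_0\ge R/(2C_1)\,I$ at the corresponding point. Exchanging $v_0$ and $v_0^*$ gives the other assertion.
\end{proof}

The next lemma shows that every such $v_0$ occurs as the factor of an entire solution of \eqref{log}.

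\begin{lemma}\label{L2}
Let $v_0$ be a closed solution of \eqref{MA} of rank $m$ on $\Omega_0\subset\R^m$, where $m\le\min\{k,n-k\}$. Then \eqref{log} has an entire solution on $\R^n$ of index $k$ and rank $m$, with bounded Hessian, such that $\Omega=\Omega_0\times\R^{n-m}$ and $v-v_0(\xi_1,\dots,\xi_m)$ is a quadratic form plus a constant.
\end{lemma}

\begin{proof}
Write $\xi=(\xi',\xi'',\xi_{2m+1},\dots,\xi_n)$ with $\xi',\xi''\in\R^m$. Let $\sigma_j=2$ for $k-m$ of the indices $j>2m$, and $\sigma_j=\frac12$ for the other $n-k-m$. Define
\[
v=v_0(\xi')+\frac12\Big|\xi'+\frac{\xi''}{\sqrt2}\Big|^2+\frac m2\ln2+\frac12\sum_{j>2m}\big(\sigma_j\xi_j^2-\ln\sigma_j\big).
\]
Then $D^2v>0$ and $\det D^2v=2^{-m}\det D^2v_0\prod_j\sigma_j$, so $v$ is a closed solution of \eqref{MA} of rank $m$. On its gradient graph, $z:=\eta-\xi=-2bc_\tau x$ has components
\[
z'=Dv_0(\xi')+\frac{\xi''}{\sqrt2},\qquad z''=\frac{\xi'}{\sqrt2}-\frac{\xi''}2,\qquad z_j=(\sigma_j-1)\xi_j.
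\]
In particular
\[
z'+\sqrt2\,z''=\xi'+Dv_0(\xi').
\]
By Proposition \ref{P1}, this equation determines $\xi'$ and $Dv_0(\xi')$ as smooth Lipschitz functions of $z\in\R^n$. The other components of $\xi$ and $\eta$ are then determined linearly. So $x$ is a diffeomorphism from the graph onto $\R^n$, with Lipschitz inverse. Proposition \ref{P1} now gives an entire solution $u$ of \eqref{log} with bounded Hessian.

The eigenvalues of $D^2v-I$ are $-2b/(\lambda_i+a+b)$. Hence, for any closed solution of \eqref{log},
\begin{equation}\label{index}
\operatorname{index}u=\text{the number of positive eigenvalues of }D^2v-I.
\end{equation}
In our case the $\xi''$ block of $D^2v-I$ is $-\frac12I$, and its Schur complement in the first $2m$ variables is $D^2v_0+I>0$. So the index is $m+(k-m)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u$ be a closed solution of index $k$ and rank $m\ge1$. By \eqref{split},
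\[
P^T(D^2v-I)P=\diag(D^2v_0,I)-P^TP.
\]
By Lemma \ref{L1}, the restriction of this form to $\R^m\times\{0\}$ is positive definite at one point and negative definite at another. By \eqref{index}, $m\le k$ and $m\le n-k$.

For the converse, take a solution $w$ of \eqref{ode} with $w'(0)\ne0$, and consider the curve $(\xi,\eta)=(t-w',w')/\sqrt2$. It is a closed subset of the plane, since $\xi+\eta=t/\sqrt2$. Along it,
\[
\frac{d\eta}{d\xi}=\exp\big(\tfrac12tw'-w\big),\qquad\xi\,d\eta-\eta\,d\xi=d\big(\tfrac12tw'-w\big).
\]
As in the proof of Proposition \ref{P1}, it is the gradient graph of a closed solution $v_1$ of \eqref{MA} in one variable, and $v_1$ is not quadratic. By Proposition \ref{P3} the domain of $v_1$ is a proper subinterval of $\R$. Hence the closed solution
\begin{equation}\label{prod}
v_0(\xi')=v_1(\xi_1)+\dots+v_1(\xi_m)
\end{equation}
has rank $m$, and Lemma \ref{L2} applies. (For $m=0$ only the last sum in the definition of $v$ is present.)
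\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of \textup{(i)}]
Let $u=\frac12\ip{x}{Ax}+U(x_1)$ be an entire solution of rank one. Then \eqref{log} reads $Q(U'')=e^{\phi/\kappa}$, where
\[
Q(s)=\frac{\det(A+s\,e_1\otimes e_1+(a-b)I)}{\det(A+s\,e_1\otimes e_1+(a+b)I)}
\]
is a quotient of affine functions. By Proposition \ref{P4}, $\phi$ takes all real values. So $Q$ is a nonconstant M\"obius function that maps the interval $U''(\R)$ onto $(0,\infty)$, and it is increasing there by ellipticity. Thus $U''(\R)=(s_0,s_1)$, where $s_0$ is the zero and $s_1$ the pole of $Q$.

If $s_1=+\infty$, then $Q(s)=C(s-s_0)$. In that case $(U(t)-\frac12s_0t^2)/(2\kappa)$ is, up to an additive constant, a non-quadratic solution of \eqref{MA} on all of $\R$. This contradicts Proposition \ref{P3}. If $s_0=-\infty$, then $Q(s)=C/(s_1-s)$, and the same argument applies to $(\frac12s_1t^2-U(t))/(2\kappa)$. Hence
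\[
Q(s)=Q_0\,\frac{s-s_0}{s_1-s},\qquad Q_0>0.
\]
Put $A_0=A+s_0\,e_1\otimes e_1$ and $q=\sqrt{(s_1-s_0)/\kappa}\;e_1$. The matrices $A_s$ then have the required properties, and $F_\tau(\lambda(A_{1/2}))=\kappa\ln Q_0$. If $w$ is defined by \eqref{rankone}, the equation $Q(U'')=e^{\phi/\kappa}$ becomes \eqref{ode}. Also $w'(0)\ne0$, since $u$ is not quadratic.

Conversely, let $A_s$ be as in the statement. The functions $\det(A_s+(a\mp b)I)$ are affine in $s$, so they are nonzero multiples of $s$ and $1-s$ respectively. Therefore
\[
F_\tau(\lambda(A_s))=F_\tau(\lambda(A_{1/2}))+\kappa\ln\frac s{1-s},\qquad0<s<1.
\]
The function \eqref{rankone} has Hessian $A_{w''}$. It therefore solves \eqref{log}, and it has rank one.
\end{proof}

For (ii) we solve \eqref{MA} in the plane, prescribing the shapes of $\Omega$ and $\Omega^*$.

\begin{proposition}\label{P5}
Let $G,G^*\subset\R^2$ be open convex sets that contain the origin and contain no line. Suppose that $\ip{\nu}{\nu^*}<0$ whenever $\nu$ and $\nu^*$ are outer normals to supporting lines of $G$ and $G^*$. Then \eqref{MA} has a closed solution for which $\Omega$ and $\Omega^*$ are translates of $G$ and $G^*$.
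\end{proposition}

\begin{proof}
Let $\mathcal P(G)$ be the set of probability densities $\mu$ on $G$ with barycenter $0$, finite second moment, and finite entropy $\mathcal E(\mu)=\int\mu\ln\mu$. On $\mathcal P(G)\times\mathcal P(G^*)$ we minimize
\[
\mathcal F(\mu,\mu^*)=\mathcal E(\mu)+\mathcal E(\mu^*)+\mathcal T(\mu,\mu^*),\qquad\mathcal T(\mu,\mu^*)=\max_\pi\int\ip{\xi}{\eta}\,d\pi,
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu^*$. By Brenier's theorem \cite[Chapter 2]{V}, there is a lower semicontinuous convex function $f$ such that $Df$ pushes $\mu$ to $\mu^*$, $Df^*$ pushes $\mu^*$ to $\mu$, and $\mathcal T=\int f\mu+\int f^*\mu^*$, both integrals being finite.

\emph{Step 1: improving a pair.} The open convex set $G_f=G\cap\operatorname{int}\{f<\infty\}$ has full $\mu$-measure, so it contains $0$. Hence
\[
Z(\alpha)=\int_{G_f}e^{\ip{\alpha}{\xi}-f}\,d\xi
\]
tends to infinity with $|\alpha|$. The function $Z$ is lower semicontinuous, and it is finite somewhere by \eqref{pointed}. The set where it is finite is open, because integrable log-concave functions decay exponentially. At a minimum point $\alpha$ of $Z$, the log-concave density
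\[
\tilde\mu=Z(\alpha)^{-1}e^{\ip{\alpha}{\xi}-f}\,\mathbf 1_{G_f}
\]
therefore has barycenter $0$, and so lies in $\mathcal P(G)$. Using $\mathcal T(\tilde\mu,\mu^*)\le\int f\tilde\mu+\int f^*\mu^*$ and the vanishing of the barycenters, we get
\begin{equation}\label{improve}
\mathcal F(\tilde\mu,\mu^*)\le\mathcal F(\mu,\mu^*)-\int\mu\ln\frac\mu{\tilde\mu}.
\end{equation}
The last integral is positive unless $\mu=\tilde\mu$. The same construction applies to $\mu^*$.

\emph{Step 2: a minimizer exists.} By \eqref{pointed}, first moments are uniformly bounded on $\mathcal P(G)$ and $\mathcal P(G^*)$. So the entropies are bounded below. Also $\mathcal T\ge0$, as the product coupling shows. By Step 1 there is a minimizing sequence of log-concave pairs. For log-concave probability measures, a bound on the first moment bounds all moments (Borell's lemma \cite{B}). So a subsequence converges in the quadratic Wasserstein distance. Under this convergence, barycenters and $\mathcal T$ are continuous and $\mathcal E$ is lower semicontinuous. The limit $(\mu,\mu^*)$ is therefore a minimizer. By \eqref{improve}, for some $\alpha,\alpha^*\in\R^2$,
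\begin{equation}\label{EL}
\mu=Ce^{\ip{\alpha}{\xi}-f}\,\mathbf 1_{G_f},\qquad\mu^*=C^*e^{\ip{\alpha^*}{\eta}-f^*}\,\mathbf 1_{G^*_{f^*}}.
\end{equation}

\emph{Step 3: $G_f=G$ and $G^*_{f^*}=G^*$.} Fix $\delta>0$ with $\int e^{\delta|\eta|}\mu^*<\infty$. If $G_f\ne G$, there are a point $\xi_0\in G_f$ and a disc $D_1\subset G\setminus\overline{G_f}$ with $D_1\subset B_{\delta/2}(\xi_0)$. Let $\chi_1$ be the uniform probability density on $D_1$. Since $0\in G_f$, there are $L>0$ and a uniform probability density $\chi_0$ on a disc compactly contained in $G_f$ such that $\int\xi\,(L\chi_0+\chi_1)=0$. For small $\eps>0$,
\[
\mu_\eps=(1-(L+1)\eps)\mu+L\eps\chi_0+\eps\chi_1\in\mathcal P(G).
\]
Since $s\ln s$ is convex and $D_1\cap G_f=\emptyset$, we have $\mathcal E(\mu_\eps)\le\mathcal E(\mu)+\eps\ln\eps+O(\eps)$.

Let $\pi$ be an optimal coupling of $\mu_\eps$ and $\mu^*$. We bound $\ip{\xi}{\eta}$ by $f(\xi)+f^*(\eta)$ for $\xi\in G_f$, and by $f(\xi_0)+f^*(\eta)+\frac\delta2|\eta|$ for $\xi\in D_1$. Since $\pi(D_1\times\R^2)=\eps$, Jensen's inequality gives
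\[
\int_{D_1\times\R^2}\delta|\eta|\,d\pi\le\eps\ln\Big(\frac1\eps\int e^{\delta|\eta|}\mu^*\Big).
\]
Altogether $\mathcal F(\mu_\eps,\mu^*)\le\mathcal F(\mu,\mu^*)+\frac12\eps\ln\eps+O(\eps)$, which contradicts minimality. The argument for $G^*$ is the same.

\emph{Step 4: regularity.} Since $G^*$ is convex, $\partial f(G)\subset\overline{G^*}$. Moreover $\mu^*(\partial f(E))=\mu(E)$ for Borel sets $E\subset G$. If $\xi$ stays in a compact subset of $G$ and $\eta\in\partial f(\xi)$, then $\eta$ and $f^*(\eta)=\ip{\xi}{\eta}-f(\xi)$ are bounded. By \eqref{EL}, $f$ is thus an Alexandrov solution in $G$ of
\begin{equation}\label{MAf}
\det D^2f=\frac{C}{C^*}\exp\big(\ip{\xi-\alpha^*}{Df}-2f+\ip{\alpha}{\xi}\big),
\end{equation}
and the right side is locally bounded away from $0$ and $\infty$. In dimension two this implies that $f$ is strictly convex, by a theorem of Alexandrov (see \cite[Chapter 2]{Fi}). By Caffarelli's theorems \cite{C1,C2}, a strictly convex solution with such a right side is locally $C^{1,\sigma}$ for some $\sigma>0$, and it is $C^2$ if the right side is also locally H\"older continuous. Applying these in turn, we get $f\in C^2(G)$ and $D^2f>0$. The same holds for $f^*$ on $G^*$, so $Df:G\to G^*$ is a diffeomorphism. By \eqref{MAf}, the function $v(\xi)=f(\xi+\alpha^*)-\ip{\alpha}{\xi}$ solves \eqref{MA} after a constant is added.

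\emph{Step 5: the solution is closed.} If it is not, the graph of $Df$ has a limit point $(\xi_0,\eta_0)$ with $\xi_0\in\partial G$ and $\eta_0\in\overline{G^*}$. Let $\nu$ be an outer normal of $G$ at $\xi_0$. By hypothesis, $\eta_0+\nu$ lies strictly inside every supporting half-plane of $G^*$. So $\eta_0+\nu=Df(\xi_1)$ for some $\xi_1\in G$. The monotonicity of $Df$ gives $\ip{\xi_1-\xi_0}{\nu}\ge0$, which is impossible for $\xi_1\in G$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $G=\{\xi_2>\gamma(\xi_1)-\gamma(0)-1\}$ and $G^*=-G$. These sets contain no line, because $\gamma$ is not affine. Their outer normals are positive multiples of $(s,-1)$ and $(-s',1)$ with $|s|,|s'|<1$, so Proposition \ref{P5} applies. It gives a closed solution of rank two, and Lemma \ref{L2} turns this into an entire solution $u_\gamma$ for which $\Omega$ is a translate of $G\times\R^{n-2}$. A linear symplectic isometry has the form $(\xi,\eta)\mapsto(P\xi,P^{-T}\eta)$. It therefore preserves the affine class of the quotient of $\Omega$ by its lines, which is the class of $G$.
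\end{proof}

\section{Proof of Theorem \ref{T3}}

As in \cite{HOW}, we linearize \eqref{inv} by a Legendre transform. Without convexity, this transform is at first only local. On $M$ define
\[
y=2^{-1/4}(x+Du),\qquad h=2^{-1/2}\big(\tfrac12|x|^2+\ip{x}{Du}-u\big).
\]
In this section $y$ always denotes this map. It is a local diffeomorphism, and derivatives of $h$ are taken with respect to it. We have $Dh=2^{-1/4}x$, $D^2h=(I+D^2u)^{-1}$, and
\begin{equation}\label{OU}
\Delta h=\tfrac12\ip{y}{Dh}-h.
\end{equation}
Put $\rho=|y|+|Dh|$. Since $X=2^{1/4}(Dh,y-Dh)$, we have $c\rho\le|X|\le2^{3/4}\rho$. In particular $\rho$ is proper on $M$. Replacing $h$ by $-h$ if necessary, we obtain from \eqref{growth} a constant $K_1<1$ with
\begin{equation}\label{hyp}
D^2h\ge-K_1\rho\sqrt{\ln\rho}\;I\qquad\text{for large }\rho.
\end{equation}

\begin{proof}[Proof of the rigidity statement]
\emph{Step 1: $y$ is a global coordinate.} Let $J=3+\rho+|h|$. By \eqref{OU}, $|\Delta h|\le(1+|y|)J$. Together with the lower bound \eqref{hyp}, this gives
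\[
|D^2h|\le CJ\big(|y|+\sqrt{\ln J}\big)\quad\text{on }M.
\]
Consequently the proper function $\sqrt{|y|^2+\ln J}$ is Lipschitz for the flat metric $|dy|^2$. This metric is therefore complete, $y:M\to\R^n$ is a diffeomorphism, and
\[
\beta:=\limsup_{|y|\to\infty}\frac{\ln(1+|h|)}{|y|^2}<\infty.
\]
Interior gradient estimates for \eqref{OU} on balls of radius $1/|y|$ give $\ln\rho\le(\beta+o(1))|y|^2$. So \eqref{hyp} implies
\begin{equation}\label{hyp2}
D^2h\ge-\big(K_1\sqrt\beta+o(1)\big)\,|y|\,\big(|y|+|Dh|\big)I\qquad\text{as }|y|\to\infty.
\end{equation}

\emph{Step 2: $\beta\le\frac14$.} Suppose $\beta>\frac14$. We rescale at points chosen like the P\'olya peaks of function theory. The function
\[
\Psi(t)=\max_{|y|^2=t}\ln(1+|h|)-\beta t
\]
satisfies $\limsup_{t\to\infty}\Psi(t)/t=0$. For each large integer $j$, choose $s_j\ge j$ such that $\Psi(s_j)\ge-s_j/j^2$ and $\Psi(t)\le(t+s_j)/j^2$ for all $t\ge0$. Let $t_j$ maximize $\Psi(t)-|t-s_j|/j$. Then $|t_j-s_j|\le(t_j+2s_j)/j$. It follows that $t_j\to\infty$, that $\Psi(t_j)=o(t_j)$, and that
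\begin{equation}\label{peak}
\Psi(t)\le\Psi(t_j)+|t-t_j|/j\qquad\text{for all }t\ge0.
\end{equation}
Let $y_j$ maximize $|h|$ on the sphere of radius $r_j=\sqrt{t_j}$, so that $\ln|h(y_j)|=(\beta+o(1))r_j^2$. After passing to a subsequence and rotating, $y_j/r_j\to e_1$. Put
\[
H_j(z)=\frac{h(y_j+z/r_j)}{|h(y_j)|}.
\]
Since $|y_j+z/r_j|^2-t_j\to2z_1$, \eqref{peak} gives $|H_j|\le e^{2\beta z_1}+o(1)$ locally uniformly. By elliptic estimates, a subsequence converges in $C^2_{\rm loc}(\R^n)$. By \eqref{OU} and \eqref{hyp2}, the limit $H$ satisfies
\begin{equation}\label{limit}
\Delta H=\tfrac12\partial_1H,\quad|H|\le e^{2\beta z_1},\quad|H(0)|=1,\quad D^2H\ge-K_1\sqrt\beta\,|DH|\,I.
\end{equation}
The bounded function $W=e^{-2\beta z_1}H$ solves
\[
\Delta W+\big(4\beta-\tfrac12\big)\partial_1W+(4\beta^2-\beta)W=0.
\]
Its Fourier transform is thus supported in a compact subset of $\{\zeta_1=0\}$. So $W$ is a polynomial in $z_1$ and, being bounded, does not depend on $z_1$. Hence $\Delta W+(4\beta^2-\beta)W=0$, with $4\beta^2-\beta>0$.

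This forces $\inf W<0$. Indeed, otherwise $W>0$ by the strong maximum principle, and the first Dirichlet eigenvalue of every ball would be at least $4\beta^2-\beta$. Take a minimizing sequence for $W$ in $\{z_1=0\}$. Along it $DW\to0$, since $D^2W$ is bounded. Therefore $\partial_1^2H\to4\beta^2\inf W$ and $|DH|\to2\beta|\inf W|$. The last inequality in \eqref{limit} now gives $K_1\ge2\sqrt\beta>1$, a contradiction.

\emph{Step 3: $h\ge-Ce^{|y|}$.} If this fails, the minimum of $e^{-|y|}h$ over $\overline{B_R}$ tends to $-\infty$ as $R\to\infty$, and it is attained at points with $r=|y|\to\infty$. At such a point the tangential gradient of $h$ vanishes, its spherical Laplacian is nonnegative, and $h_r\le h\le-e^r$. So $|Dh|=-h_r\ge|h|\ge e^r$, and \eqref{OU} gives
\[
h_{rr}\le\Delta h-\frac{n-1}rh_r\le-\Big(\frac r2-1-\frac{n-1}r\Big)|Dh|.
\]
This contradicts \eqref{hyp2}, because $K_1\sqrt\beta<\frac12$ by Step 2.

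\emph{Step 4: conclusion.} The spherical mean of $h$ is a smooth radial solution of \eqref{OU}, hence a multiple of $|y|^2-2n$. By Step 3, the mean of $|h|$ on $\partial B_r$ is then at most $Ce^r$. So $g=he^{-|y|^2/4}$ has finite moments of all orders, and its Fourier transform $\hat g$ is smooth. Equation \eqref{OU} becomes $\Delta g+\frac12\operatorname{div}(yg)+g=0$, that is,
\[
\ip{\zeta}{D\hat g}=(2-2|\zeta|^2)\hat g.
\]
Thus $e^{|\zeta|^2}\hat g$ is smooth and homogeneous of degree two, so it is a quadratic form. It follows that $h$ is a quadratic polynomial. Hence $M$ is a plane and $u$ is quadratic.
\end{proof}

\begin{proof}[Proof of the optimality statement]
Let $f$ solve $f''=\frac12tf'-f$ with $f(0)=0$ and $f'(0)=-2$. (That this linear equation has non-quadratic entire solutions was noted in \cite[Remark 2.1]{W1}.) Differentiating twice, we find $f'''=e^{t^2/4}$. Hence, as $|t|\to\infty$,
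\begin{equation}\label{asym}
|f'|\sim4t^{-2}e^{t^2/4},\qquad|f''|\sim\tfrac12|t||f'|\sim|f'|\sqrt{\ln|f'|}.
\end{equation}
Fix $\eps>0$, and signs $\sigma_3,\dots,\sigma_n\in\{\pm1\}$ of which exactly $k-1$ are negative. With $t=2^{-1/4}x_2/\eps$, set
\[
u=\frac{x_1x_2}\eps-\sqrt2f(t)+\sum_{j\ge3}\sigma_j\Big(\frac{x_j^2}2+\sqrt2\Big)-\frac{|x|^2}2.
\]
Then
\[
(I+D^2u)^{-1}=\begin{pmatrix}f''(t)&\eps\\ \eps&0\end{pmatrix}\oplus\diag(\sigma_j),\qquad\phi=-\sqrt2\Big(f''(t)+\sum_{j\ge3}\sigma_j\Big).
\]
So $u$ is a non-quadratic entire solution of \eqref{inv} of index $k$. Computing $\partial_1u$ and $\partial_2u$, we obtain
\[
2^{1/4}f'(t)=\tfrac12(x_1-\partial_1u)-\eps\,\partial_2u+O(|t|).
\]
Thus $|f'(t)|\le2^{-3/4}\sqrt{1+2\eps^2}\,|X|+O(|t|)$. By \eqref{asym}, the operator norm satisfies
\[
\limsup_{|X|\to\infty}\frac{\|(I+D^2u)^{-1}\|}{|X|\sqrt{\ln|X|}}\le2^{-3/4}\sqrt{1+2\eps^2}.
\]
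Given $K>2^{-3/4}$, the right side is less than $K$ for small $\eps$.
\end{proof}

\begin{remark}\label{fail}
With $f$ as above, $h=y_1y_3+\frac12y_2^2-1+y_2f'(y_1)$ solves \eqref{OU} on $\R^3$. Its gradient $(y_3+y_2f''(y_1),\,y_2+f'(y_1),\,y_1)$ is a diffeomorphism of $\R^3$, so $h$ comes from an entire solution of \eqref{inv}. This solution has index one. The vector $D^2h\,Y$ is constant only for $Y\in\R e_3$, so the rank is two by \eqref{rank}. Hence the bound of Theorem \ref{T1} does not extend to $\tau=\frac\pi4$.
\end{remark}

\section{Proof of Theorem \ref{T4}}

\begin{proof}
Part (i) follows from \eqref{rank} and Propositions \ref{P1}--\ref{P3}. The rigidity statement in (ii) is Proposition \ref{P4}, since $\phi=\kappa\Phi$ and $|X|$ is comparable to $|\xi|+|\eta|$.

It remains to give examples whose phase grows linearly. Let $v_1$ be the one-dimensional solution from Section 3. Its intervals $\Omega$ and $\Omega^*$ are proper subsets of $\R$ whose sum is $\R$, so they are half-lines pointing in opposite directions. Since $\eta$ increases with $\xi$, one of $\xi,\eta$ stays bounded at each end of the curve. Moreover $-C\le v_1\le v_1(0)+\xi\eta$, by \eqref{coer} and convexity. Therefore
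\[
|\Phi|=|\xi\eta-2v_1|\le|\xi\eta|+C\le C(1+|\xi|+|\eta|).
\]
The same bound holds for the sums \eqref{prod}, and hence for the entire solutions of \eqref{log} that Lemma \ref{L2} produces from them. For $\tau\le0$, take \eqref{prod} with $m=n$. This is a closed solution for $\tau=0$. For $\tau<0$ we have $\xi+\eta=2bc_\tau x$, so by Proposition \ref{P1} it yields an entire solution of \eqref{neg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{C1} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

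\bibitem{C2} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{CCY} A. Chau, J. Chen and Y. Yuan, \emph{Rigidity of entire self-shrinking solutions to curvature flows}, J. Reine Angew. Math. 664 (2012), 229--239.

\bibitem{CQ} Q. Chen and H. Qiu, \emph{Rigidity of self-shrinkers and translating solitons of mean curvature flows}, Adv. Math. 294 (2016), 517--531.

\bibitem{CKLR} A. Colesanti, A. Kolesnikov, G. Livshyts and L. Rotem, \emph{On weighted Blaschke--Santal\'o and strong Brascamp--Lieb inequalities}, arXiv:2409.11503.

\bibitem{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems for Lagrangian self-shrinkers}, J. Reine Angew. Math. 692 (2014), 109--123.

\bibitem{Fa} M. Fathi, \emph{A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure}, arXiv:1806.06389.

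\bibitem{Fi} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem{HOW} R. Huang, Q. Ou and W. Wang, \emph{On the entire self-shrinking solutions to Lagrangian mean curvature flow II}, arXiv:1904.07713. Theorem 1.6 cited above is the last theorem of its introduction, on surjective gradient maps.

\bibitem{HW} R. Huang and Z. Wang, \emph{On the entire self-shrinking solutions to Lagrangian mean curvature flow}, Calc. Var. Partial Differential Equations 41 (2011), 321--339.

\bibitem{KW} A. V. Kolesnikov and E. M. Werner, \emph{Blaschke--Santal\'o inequality for many functions and geodesic barycenters of measures}, arXiv:2010.00135.

\bibitem{LX} H. Liu and Y. L. Xin, \emph{Some results on space-like self-shrinkers}, arXiv:1211.2876.

\bibitem{PW} Y. Pan and W. Wang, \emph{A Bernstein theorem for the self-shrinking $J$-equation and some generalizations}, arXiv:2606.29546.

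\bibitem{QS} H. Qiu and L. Sun, \emph{Rigidity theorems of spacelike entire self-shrinking graphs in the pseudo-Euclidean space}, arXiv:1910.08059.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{S} F. Santambrogio, \emph{Dealing with moment measures via entropy and optimal transport}, arXiv:1507.04187.

\bibitem{V} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\bibitem{W1} W. Wang, \emph{Rigidity of entire self-shrinking solutions to K\"ahler--Ricci flow on complex plane}, arXiv:1602.00368.

\bibitem{W2} W. Wang, \emph{Rigidity of entire convex self-shrinking solutions to Hessian quotient flows}, arXiv:1610.09285.

\bibitem{Wa} M. Warren, \emph{Calibrations associated to Monge--Amp\`ere equations}, Trans. Amer. Math. Soc. 362 (2010), 3947--3962.

\end{thebibliography}

\end{document}
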